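\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\X}{\mathbb X}
\newcommand{\T}{\mathcal T}
\newcommand{\one}{\mathbf 1}
\renewcommand{\Re}{\operatorname{Re}}

\title[A short proof of weighted Fourier inequalities]{A short proof of weighted Fourier inequalities on rank one symmetric spaces of noncompact type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kumar, Pusti, Rana and Singh found conditions on two weights under which the Helgason Fourier transform satisfies a weighted $(L^p,L^q)$ inequality along a horizontal line in the complex plane. We give a short, self-contained proof of their theorem for all $1\le p\le q\le\infty$. Cauchy's formula bounds the transform on that line by an average of its values on the real axis. This yields an estimate for pairs of sets, and the theorem follows by slicing the functions and the weights simultaneously. Neither the Hausdorff--Young inequality nor any interpolation theorem for operators is used. We also derive their necessary condition directly from the definition of the transform.
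\end{abstract}

\maketitle

\section{Introduction}

A weighted Fourier inequality limits how much a function and its Fourier transform can both concentrate. On $\R^N$ it takes the form
\begin{equation}\label{euclid}
\|u\,\mathcal Ff\|_{L^q(\R^N)}\le C\,\|vf\|_{L^p(\R^N)},
\end{equation}
where the weights $u$ and $v$ are non-negative measurable functions. The case of power weights goes back to Pitt \cite{Pi}. For $p\le q$, Heinig \cite{He}, Jurkat and Sampson \cite{JS}, and Muckenhoupt \cite{Mu83} gave sufficient conditions for \eqref{euclid} in terms of the rearrangements of $u$ and $1/v$. Later developments can be found in \cite{BH,ST}.

Kumar, Pusti, Rana and Singh \cite{KPRS} carried Heinig's theorem over to a rank one Riemannian symmetric space $\X=G/K$ of noncompact type. Related inequalities have since been obtained by Rana and Ruzhansky \cite{RR24,RR25}. The purpose of this article is to give an elementary proof of the main theorems of \cite{KPRS}.

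Let $\widetilde f$ be the Helgason Fourier transform of $f$, and let $d\nu=|c(\lambda)|^{-2}d\lambda$ be the Plancherel measure on $\R$; see Section \ref{sec_prelim} for the notation. For $1\le r\le\infty$ we put
\[
\rho_r=\Big(\frac2r-1\Big)\rho,\qquad
\T_rf(\lambda)=\big\|\widetilde f(\lambda+i\rho_r,\cdot)\big\|_{L^r(K)}\quad(\lambda\in\R).
\]
Given weights $u$ on $\R$ and $v$ on $\X$, let $U$ be the non-increasing rearrangement of $u$ with respect to $\nu$, and let $W$ be that of $1/v$ with respect to the invariant measure. (In \cite{KPRS}, $W$ is written $1/V$.) The hypotheses involve the quantities
\begin{align*}
A&=\sup_{s>0}\ \|U\|_{L^q(0,1/s)}\,\|W\|_{L^{p'}(0,s)},\\
B_b&=\sup_{s>0}\ \|t^{-1/b}U(t)\|_{L^q(1/s,\infty)}\,\|t^{-1/b}W(t)\|_{L^{p'}(s,\infty)}.
\end{align*}
We write $L_c^\infty(\X)$ for the space of bounded measurable functions with compact support; it contains $C_c^\infty(\X)$. The first theorem concerns the real axis.

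\begin{theorem}[{\cite[Theorem 1.3]{KPRS}}]\label{thm_real}
Let $1\le p\le q\le\infty$ and $A<\infty$. If $p=q=2$, assume also that $B_2<\infty$. Then there is a constant $C>0$ such that
\[
\|u\,\T_2f\|_{L^q(\nu)}\le C\,\|vf\|_{L^p(\X)}\qquad\text{for all }f\in L_c^\infty(\X).
\]
\end{theorem}

The second theorem, from which the first is deduced, covers every horizontal line inside the strip $|\operatorname{Im}\lambda|<\rho$.

\begin{theorem}[{\cite[Theorem 1.4]{KPRS}}]\label{thm_main}
Let $1<q_0<\infty$, $b=\max\{q_0,q_0'\}$ and $1\le p\le q\le\infty$. If $A<\infty$ and $B_b<\infty$, then there is a constant $C>0$ such that
\begin{equation}\label{pitt}
\|u\,\T_{q_0}f\|_{L^q(\nu)}\le C\,\|vf\|_{L^p(\X)}\qquad\text{for all }f\in L_c^\infty(\X).
\end{equation}
\end{theorem}

In the opposite direction there is a necessary condition involving the spherical function $\phi_{i\rho_{q_0}}$. It is proved in \cite{KPRS} for radial weights and $1<p,q<\infty$.

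\begin{theorem}[{cf.\ \cite[Theorem 1.5]{KPRS}}]\label{thm_nec}
Let $1\le p,q,q_0\le\infty$ and $0<\theta_0<\pi/2$. If \eqref{pitt} holds, then
\[
\sup_{s>0}\ \|u\|_{L^q(\{|\lambda|<\theta_0/s\},\,\nu)}\,
\big\|\phi_{i\rho_{q_0}}/v\big\|_{L^{p'}(\{|x|<s\})}\le \frac{C}{\cos\theta_0}.
\]
\end{theorem}

Let us compare the methods. The proof of Theorem \ref{thm_main} in \cite{KPRS} starts from the restriction and Hausdorff--Young theorems of Ray and Sarkar \cite{RS}. The latter rests on analytic interpolation of operators between mixed norm spaces, as does its variant in \cite{RR24}. The proof then invokes Calder\'on's rearrangement estimate for sublinear operators \cite{Ca}, the weighted Hardy inequalities of Muckenhoupt and Bradley \cite{Mu72,Br}, and rearrangement inequalities to restore the two weights.

We quote none of these results. From harmonic analysis we take only the Plancherel theorem, the formula for $c(\lambda)$, and the fact that the Poisson kernel has integral one. Two observations shorten the argument.
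\begin{enumerate}
\item Off the real axis it is enough to estimate the transform of a function bounded by an indicator. This can be done at each point $\lambda$ separately, by Cauchy's formula for one scalar function. No analytic family of operators is needed, and the argument is the same in every dimension $n\ge2$.
\item One can slice $|f|v$, $1/v$, $u$ and a dual function into level sets all at once. A single application of Fubini's theorem then does the work of Calder\'on's estimate and of the rearrangement inequalities.
\end{enumerate}
What remains is an integral over a quadrant, which we estimate by a chain of rectangles on each side of a hyperbola. All endpoint exponents are included without separate treatment.

The individual devices are classical, and our contribution is the way they are combined. Inequality \eqref{threelines} is an integral form of the three lines theorem (cf.\ \cite{Hi}). Multiplying by the spectral parameter to offset the zero of the Plancherel density is an idea also used in \cite[Section 6]{KPRS} and \cite{RR24}. Testing on sets is due to Stein and Weiss \cite{SW}, the slicing follows the usual proof of the Hardy--Littlewood rearrangement inequality \cite[Theorem 3.4]{LL}, and the kernel $\kappa$ below is essentially Calder\'on's. Lemma \ref{lem_chain} is the bilinear form of the sufficiency half of \cite{Mu72,Br}, proved by the familiar dyadic discretization (cf.\ \cite{Sa}; see \cite{GP} for another elementary proof). Lemma \ref{lem_AB} is the case of \cite[Lemma 3.3]{KPRS} that we need, and goes back to \cite[Proposition 2.6]{He}.

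Section \ref{sec_prelim} fixes the notation. Theorems \ref{thm_real} and \ref{thm_main} are proved in Section \ref{sec_pitt}, and Theorem \ref{thm_nec} in Section \ref{sec_nec}.

\section{Preliminaries}\label{sec_prelim}

\subsection{Generalities}
The exponent conjugate to $p$ is $p'$. We use the conventions $1/0=\infty$ and $0\cdot\infty=0$. The constants implicit in $\lesssim$ and $\asymp$ depend only on $\X$ and the exponents.

\subsection{Riemannian symmetric spaces}
Let $G$ be a connected noncompact semisimple Lie group of real rank one with finite center. Let $K$ be a maximal compact subgroup, with Haar measure $dk$ of mass one, and let $\X=G/K$. If $m_1,m_2$ are the multiplicities of the roots $\alpha,2\alpha$, then $n=\dim\X=m_1+m_2+1$ and $\rho=m_1/2+m_2$. We write $|E|$ for the invariant measure of $E\subset\X$.

Identify $\mathfrak a$ with $\R$ by means of $\alpha$, and let $H(g)\in\R$ be the $\mathfrak a$-component of $g$ in the Iwasawa decomposition $G=K\exp(\mathfrak a)N$. Let $|x|$ be the distance from $x$ to the origin, scaled so that $\alpha$ has length one. By \cite[Chapter I, Lemma 5.19 and Chapter IV, \S10]{GGA},
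\begin{equation}\label{poisson}
\int_Ke^{-2\rho H(x^{-1}k)}\,dk=1,\qquad |H(x^{-1}k)|\le|x|.
\end{equation}

\subsection{Fourier transform}
For $h\in L_c^\infty(\X)$, the function
\[
\widetilde h(z,k)=\int_\X h(x)\,e^{(iz-\rho)H(x^{-1}k)}\,dx\qquad(z\in\C,\ k\in K)
\]
is entire in $z$ and bounded on horizontal strips. At $z=\lambda+i\rho_r$ the kernel has modulus $e^{-(2\rho/r)H(x^{-1}k)}$. The integral of this modulus over $K$ is the spherical function $\phi_{i\rho_r}(x)$, and its norm in $L^r(K)$ is $1$ by \eqref{poisson}. Hence, by Minkowski's inequality,
\begin{equation}\label{L1}
\T_rh(\lambda)\le\|h\|_1\qquad(\lambda\in\R,\ 1\le r\le\infty).
\end{equation}
The Plancherel theorem \cite[Chapter III, Theorem 1.5]{GASS} gives
\begin{equation}\label{L2}
\int_\R(\T_2h)^2\,d\nu\lesssim\|h\|_2^2 .
\end{equation}
Up to a constant factor, Harish-Chandra's function is
\[
c(\lambda)=\frac{2^{-i\lambda}\,\Gamma(i\lambda)}{\Gamma\big(\frac{\rho+i\lambda}2\big)\,\Gamma\big(\frac{m_1+2}4+\frac{i\lambda}2\big)} .
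\]
The simple pole at $0$ and Stirling's formula show that
\begin{equation}\label{cfun}
|c(\lambda)|^{-2}\asymp\lambda^2(1+|\lambda|)^{n-3}\qquad(\lambda\in\R).
\end{equation}

\subsection{Rearrangements}
For a measurable function $f\ge0$ on a $\sigma$-finite measure space with measure $\mu$, let $f^*(s)=\inf\{a>0:\mu\{f>a\}\le s\}$. The functions $f$ and $f^*$ have the same $L^p$ norms.

The \emph{slices} of a pair $f_1,f_2\ge0$ are the sets $E_y=\{f_1>y_1,\ f_2>y_2\}$, where $y=(y_1,y_2)\in(0,\infty)^2$. They satisfy
\begin{equation}\label{slices}
\int\one_{E_y}\,dy=f_1f_2,\qquad
\int_{\{y\,:\,\mu(E_y)>s\}}dy\le f_1^*(s)f_2^*(s).
\end{equation}
The identity is immediate. The inequality holds because $\mu(E_y)>s$ forces $y_1\le f_1^*(s)$ and $y_2\le f_2^*(s)$.

\section{Pitt's inequality on symmetric spaces}\label{sec_pitt}

Throughout this section $1<q_0<\infty$, $b=\max\{q_0,q_0'\}$ and $\T=\T_{q_0}$. We begin by moving the Plancherel estimate off the real axis.

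\begin{lemma}\label{lem_cauchy}
For every $h\in L_c^\infty(\X)$,
\[
\int_\R(\T h)^b\,d\nu\lesssim\|h\|_1^{b-2}\,\|h\|_2^2 .
\]
\end{lemma}

\begin{proof}
For $q_0=2$ this is \eqref{L2}. Otherwise let $\theta=1-2/b$, and let $r=1$ if $q_0<2$ and $r=\infty$ if $q_0>2$. Then
\[
0<\theta<1,\qquad \rho_{q_0}=\theta\rho_r,\qquad \frac1{q_0}=\frac{1-\theta}2+\frac\theta r .
\]
Fix $\lambda\in\R$ and put $z_0=\lambda+i\rho_{q_0}$, so that $|z_0|\asymp1+|\lambda|$. Define
\begin{gather*}
\Phi(z,k)=\frac z{z_0}\,e^{-(z-\lambda)^2}\,\widetilde h(z,k),\\
M_0(k)=\int_\R|\Phi(\xi,k)|\,d\xi,\qquad M_1(k)=\int_\R|\Phi(\xi+i\rho_r,k)|\,d\xi .
\end{gather*}
For $\tau\in\R$, apply Cauchy's formula at $z_0$ to $e^{i\tau(z-z_0)}\Phi(z,k)$ on the strip between $\R$ and $\R+i\rho_r$. The Gaussian decay justifies this, and both lines are at distance $\gtrsim1$ from $z_0$. With $\delta=e^{\tau\rho_r}$ we get
\[
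|\widetilde h(z_0,k)|\le|\Phi(z_0,k)|\lesssim\delta^{\theta}M_0(k)+\delta^{\theta-1}M_1(k).
\]
Minimizing over $\delta>0$ gives
\begin{equation}\label{threelines}
|\widetilde h(z_0,k)|\lesssim M_0(k)^{1-\theta}M_1(k)^\theta .
\end{equation}
By H\"older's inequality on $K$, it follows that $\T h(\lambda)^b\lesssim\|M_0\|_{L^2(K)}^2\|M_1\|_{L^r(K)}^{b-2}$.

Since $|\xi+i\rho_r|/|z_0|\lesssim1+|\xi-\lambda|$, Minkowski's inequality and \eqref{L1} give $\|M_1\|_{L^r(K)}\lesssim\|h\|_1$. Estimating $M_0$ by the Cauchy--Schwarz inequality, we arrive at the pointwise bound
\begin{equation}\label{pointwise}
\T h(\lambda)^b\lesssim\frac{\|h\|_1^{b-2}}{(1+|\lambda|)^{2}}\int_\R e^{-(\xi-\lambda)^2}\,\xi^2\,\T_2h(\xi)^2\,d\xi .
\end{equation}
Finally, \eqref{cfun} and the inequality $(1+|\lambda|)^{n-3}\le(1+|\xi|)^{n-3}(1+|\xi-\lambda|)^{|n-3|}$ show that
\[
\xi^2\int_\R\frac{e^{-(\xi-\lambda)^2}}{(1+|\lambda|)^2}\,d\nu(\lambda)\lesssim\xi^2(1+|\xi|)^{n-3}\asymp|c(\xi)|^{-2}.
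\]
Integrating \eqref{pointwise} against $\nu$ and using \eqref{L2} completes the proof.
\end{proof}

The next lemma treats the regions $st<1$ and $st>1$ together. Let $R_s$ denote either $(0,s)$ for all $s>0$, or $(s,\infty)$ for all $s>0$.

\begin{lemma}\label{lem_chain}
Let $1\le p\le q\le\infty$, and let $w_1,w_2\ge0$ satisfy $\|w_1\|_{L^{p'}(R_s)}\|w_2\|_{L^q(R_{1/s})}\le D$ for all $s>0$. Then for non-negative $f_1\in L^p(0,\infty)$ and $f_2\in L^{q'}(0,\infty)$,
\[
\int_0^\infty w_2(t)f_2(t)\int_{R_{1/t}}w_1(s)f_1(s)\,ds\,dt\le4D\,\|f_1\|_p\,\|f_2\|_{q'} .
\]
\end{lemma}

\begin{proof}
By monotone convergence we may assume that $w_1$ is bounded and has bounded support. Then $m(s)=\int_{R_s}w_1f_1$ is finite, continuous and monotone. For each integer $j$ with $2^j<\sup m$, choose $s_j$ with $m(s_j)=2^j$, and put
\[
I_j=R_{s_j}\setminus R_{s_{j-1}},\qquad J_j=\{t:2^j<m(1/t)\le2^{j+1}\}.
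\]
The sets $I_j$ are disjoint, and the sets $J_j$ partition $\{t:m(1/t)>0\}$. For $t\in J_j$ we have $m(1/t)\le2^{j+1}=4\int_{I_j}w_1f_1$. Moreover $I_j\subset R_{s_j}$, and $J_j\subset R_{1/s_j}$ because $m(1/t)>m(s_j)$ on $J_j$. So the integral is at most
\[
4\sum_j\int_{I_j}w_1f_1\int_{J_j}w_2f_2\le4D\sum_j\|f_1\|_{L^p(I_j)}\|f_2\|_{L^{q'}(J_j)}\le4D\,\|f_1\|_p\|f_2\|_{q'} .
\]
Both steps are H\"older's inequality, and the second uses $1/p+1/q'\ge1$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm_main}}]
Let $\kappa(x)=\min\{1,x^{-1/b}\}$. Suppose that $E\subset\X$ and $F\subset\R$ are bounded measurable sets and that $|h|\le\one_E$. By \eqref{L1}, the integral $\int_F\T h\,d\nu$ is at most $|E|\nu(F)$. By H\"older's inequality and Lemma \ref{lem_cauchy}, it is also $\lesssim(|E|\nu(F))^{1-1/b}$. As $\kappa$ is non-increasing,
\begin{equation}\label{sets}
\int_F\T h\,d\nu\lesssim|E|\nu(F)\,\kappa\big(|E|\nu(F)\big)\le\int_0^{|E|}\!\!\int_0^{\nu(F)}\kappa(st)\,dt\,ds .
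\end{equation}

If $v$ vanishes on a set of positive measure, then $W=\infty$ near $0$, and $A<\infty$ forces $u=0$ almost everywhere. So we may assume that $v>0$ almost everywhere. Let $f\in L_c^\infty(\X)$ be such that $f_0=|f|v$ belongs to $L^p(\X)$, and let $g\in L^{q'}(\nu)$ be non-negative with compact support.

Let $E_y$ be the slices of the pair $(f_0,1/v)$, and let $F_z$ be the slices of the pair $(g,u)$. All these sets are bounded. Put $h_y=\operatorname{sgn}(f)\one_{E_y}$. By \eqref{slices},
\[
f=\int h_y\,dy,\qquad gu=\int\one_{F_z}\,dz,
\]
and Minkowski's inequality gives $\T f\le\int\T h_y\,dy$. We now apply \eqref{sets}, integrate first in $y$ and $z$, and use the inequality in \eqref{slices}:
\begin{align*}
\int_\R gu\,\T f\,d\nu&\le\iint\Big(\int_{F_z}\T h_y\,d\nu\Big)dy\,dz
\lesssim\iint\Big(\int_0^{|E_y|}\!\!\int_0^{\nu(F_z)}\kappa(st)\,dt\,ds\Big)dy\,dz\\
&\le\int_0^\infty\!\!\int_0^\infty\kappa(st)\,W(s)f_0^*(s)\,U(t)g^*(t)\,ds\,dt .
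\end{align*}
Where $st<1$ the kernel is $1$, and Lemma \ref{lem_chain} applies with $R_s=(0,s)$, the weights $W$ and $U$, and $D=A$. Where $st>1$ the kernel is $s^{-1/b}t^{-1/b}$, and the lemma applies with $R_s=(s,\infty)$, the weights $s^{-1/b}W(s)$ and $t^{-1/b}U(t)$, and $D=B_b$. Therefore
\[
\int_\R gu\,\T f\,d\nu\lesssim(A+B_b)\,\|vf\|_{L^p(\X)}\,\|g\|_{L^{q'}(\nu)} .
\]
Taking the supremum over $g$ of norm at most one proves \eqref{pitt}.
\end{proof}

For many exponents the second hypothesis follows from the first.

\begin{lemma}\label{lem_AB}
If $\max\{p',q\}>b$, then $B_b\lesssim A$.
\end{lemma}

\begin{proof}
Exchanging $(U,q)$ with $(W,p')$ changes neither $A$ nor $B_b$, so we may assume that $q>b$. Since $U$ and $W$ are non-increasing, the definition of $A$ gives
\[
U(t)W(s)\le U(1/s)W(s)\le A\,s^{1/q-1/p'}\qquad\text{whenever }st\ge1 .
\]
Multiply by $(st)^{-1/b}$. For $\sigma>0$, take the $L^q$ norm over $t>1/\sigma$ and the $L^{p'}$ norm over $s>\sigma$. Since $1/q-1/b<0$, the result is at most
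\[
A\,\|t^{-1/b}\|_{L^q(1/\sigma,\infty)}\,\|s^{1/q-1/b-1/p'}\|_{L^{p'}(\sigma,\infty)}\asymp A\,\sigma^{1/b-1/q}\,\sigma^{1/q-1/b}=A.\qedhere
\]
\end{proof}

Together with Theorem \ref{thm_main}, this gives \cite[Corollary 3.4]{KPRS}.

\begin{corollary}\label{cor}
If $1\le p\le q\le\infty$, $\max\{p',q\}>b$ and $A<\infty$, then \eqref{pitt} holds.
\end{corollary}

\begin{proof}[\textbf{Proof of Theorem \ref{thm_real}}]
Take $q_0=b=2$. If $p=q=2$, apply Theorem \ref{thm_main}. Otherwise $p\le q$ implies that $p<2$ or $q>2$, and Corollary \ref{cor} applies.
\end{proof}

\section{The necessary condition}\label{sec_nec}

The required lower bound for the transform is obtained in \cite{KPRS} from Koornwinder's integral formula for spherical functions. It can also be read off from the phase of the kernel.

\begin{proof}[\textbf{Proof of Theorem \ref{thm_nec}}]
Let $f\ge0$ be bounded and vanish outside $\{|x|<s\}$, and let $|\lambda|<\theta_0/s$. By \eqref{poisson}, $|\lambda H(x^{-1}k)|\le\theta_0$ wherever $f(x)\ne0$. Since $dk$ has mass one,
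\begin{align*}
\T_{q_0}f(\lambda)&\ge\Re\int_K\widetilde f(\lambda+i\rho_{q_0},k)\,dk\\
&=\int_\X f(x)\int_Ke^{-(2\rho/q_0)H(x^{-1}k)}\cos\big(\lambda H(x^{-1}k)\big)\,dk\,dx
\ge\cos\theta_0\int_\X f\,\phi_{i\rho_{q_0}}\,dx .
\end{align*}
Now let $g\ge0$ vanish outside $\{|x|<s\}$, with $\|g\|_p\le1$. Take $f=\min\{g/v,\ell\}$ in \eqref{pitt}, noting that $vf\le g$, and let $\ell\to\infty$. This gives
\[
\cos\theta_0\ \|u\|_{L^q(\{|\lambda|<\theta_0/s\},\,\nu)}\int_\X g\,\frac{\phi_{i\rho_{q_0}}}v\,dx\le C .
\]
The theorem follows on taking the supremum over $g$.
\end{proof}

\begin{remark}
This proof, like the one in \cite{KPRS}, tests the inequality on functions that need not be smooth. If $p<\infty$ and $v^p$ is locally integrable, then the inequality for $C_c^\infty(\X)$ implies \eqref{pitt} for $L_c^\infty(\X)$, by mollification and Fatou's lemma.
\end{remark}

\end{document}
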